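\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmrk}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{The Price of Bandwidth Adaptivity in MSR Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bandwidth adaptive minimum storage regenerating (MSR) code repairs a failed node with the least possible download for every number of helpers in a set $D=\{d_1<\cdots<d_\delta\}$. At low rates, Mahdaviani, Mohajer and Khisti obtained such codes with small subpacketization level $\alpha$. At high rates, the published adaptive codes are exponentially larger than codes for one number of helpers, and no published lower bound distinguishes the two problems. We show that an exponential penalty is unavoidable, and that it is governed by
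\[
c(D)=\sum_{i=1}^{\delta}\frac{1}{s_i}\ln\frac{s_i}{s_{i-1}},\qquad s_i=d_i-k+1,\quad s_0=1 .
\]
Every adaptive $(n,k)$ MSR code with optimal access, linear or not, has $\alpha\ge e^{(k-1)c(D)}$. Whenever each $s_i$ divides the next, we attain this exponent with codes built from knockout tournaments, over fields of size linear in $n$. If the $s_i$ are powers of one integer, we determine the exact minimum of $\alpha$ for helper independent repair at infinitely many lengths. For arbitrary $D$, we express the optimal exponent of linear, helper independent, optimal-access codes as a purely combinatorial quantity.

The penalty remains when helpers may compute. Every linear adaptive MSR code with helper independent repair has $\alpha\ge e^{(k-1)c(D)/2}$. Supporting $d=k+1,\ldots,k+4$ therefore requires $\alpha\ge1.348^{k-1}$, whereas $O(1.32^n)$ suffices for any single $d$ when $n-k$ is fixed.
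\end{abstract}

\section{Introduction}

A distributed storage system (DSS) spreads a file over $n$ nodes so that it survives node failures. With a maximum distance separable (MDS) code, each node stores $\alpha$ symbols of a file of size $k\alpha$, and any $k$ nodes determine the file. The number $\alpha$ is the \emph{subpacketization level}. When a node fails, its content is rebuilt from messages sent by $d$ \emph{helper} nodes. If the messages have equal size, each must contain at least $\alpha/(d-k+1)$ symbols \cite{Dimakis}. MDS codes meeting this bound are called \emph{minimum storage regenerating} (MSR) codes.

The best value of $d$ depends on the state of the system. More helpers mean less traffic, but at a given moment some nodes may be busy or unreachable. This motivates \emph{bandwidth adaptive} MSR codes, in which the same stored data can be repaired optimally for every $d$ in a set $D$.

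The main obstacle is subpacketization. The adaptive codes of Ye and Barg \cite{YB1} have $\alpha=(\mathrm{lcm}_{d\in D}(d-k+1))^n$. Mahdaviani, Mohajer and Khisti \cite{MMK} showed that at rates up to about one half, a fixed number of choices of $d$ can be supported with $\alpha$ linear in $k$. They left open the design of high-rate adaptive codes with small $\alpha$. Later constructions \cite{LLT,Zhang} improve on \cite{YB1}, but remain exponentially larger than the best codes for a single $d$ \cite{LWHY}. The published lower bounds all concern a single $d$, so they allow the possibility that adaptivity costs nothing.

We prove that adaptivity has a cost, and we determine it for a natural family of sets $D$. The idea is easiest to see for \emph{optimal-access} codes, whose helpers forward stored symbols without computation. Suppose that one stored symbol is read in the repairs of several nodes. We show that each of these nodes contributes a factor $d-k+1$ to a lower bound on $\alpha$, where $d$ is the largest number of helpers for which the symbol is read. The values of $d$ can differ from node to node, and averaging over symbols combines all of $D$ into one exponent. This bound suggests that the sets of symbols read for different $d$ should be nested, like the survivors of successive rounds of a knockout tournament. Indexing the symbols by tournament outcomes indeed gives matching codes. For general linear repair there are no distinguished symbols to average over, and we use flags of subspaces instead.

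Section \ref{Sec_Model} gives the model and the results, and Section \ref{Sec_Related} reviews earlier work. The codes are constructed in Section \ref{Sec_Scheme}, and the lower bounds are proved in Section \ref{Sec_Lower}. Section \ref{Sec_Disc} compares parameters and treats arbitrary sets $D$. The conclusion lists what remains open, and the appendix proves an algebraic lemma.

\section{Model and Main Results}\label{Sec_Model}

\subsection{Model}

Write $[m]=\{1,\ldots,m\}$. Throughout, $k\ge2$, $r=n-k$, and $D=\{d_1,\ldots,d_\delta\}$ with $k<d_1<\cdots<d_\delta<n$. Put
\begin{align}\label{eq_c}
s_0=1,\qquad s_i=d_i-k+1,\qquad \rho_i=\frac{s_i}{s_{i-1}},\qquad c(D)=\sum_{i=1}^{\delta}\frac{\ln\rho_i}{s_i}.
\end{align}
In asymptotic statements, $r$ and the $s_i$ are fixed and $n$ tends to infinity.

\begin{defn}[Bandwidth Adaptive MSR Code]
An $(n,k,D,\alpha)$ adaptive MSR code is a set of $q^{k\alpha}$ words $(x_1,\ldots,x_n)$, with $x_t\in\Fq^{\alpha}$ stored on node $t$, having the following properties.
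\begin{itemize}
\item \emph{Data Reconstruction:} Any $k$ of the $x_t$ determine the word.
\item \emph{Repair:} For each node $f$, each $i\in[\delta]$ and each set $\cH$ of $d_i$ other nodes, $x_f$ can be computed from messages of $\alpha/s_i$ symbols, one from each $h\in\cH$. The message of $h$ is a function of $x_h$.
\end{itemize}
\end{defn}

\begin{defn}[Types of Repair]
A code is \emph{linear} if it is a subspace and all messages are linear functions. It is \emph{helper independent} if the function applied by $h$ depends on $f$ and $i$ but not otherwise on $\cH$. A node is an \emph{uncoded helper} if each of its messages consists of its stored symbols at prescribed positions. A code has \emph{optimal access} if all nodes are uncoded helpers.
\end{defn}

The codes of \cite{MMK,YB1,LLT,LWHY} are linear and helper independent.

\subsection{Main Results}

The first lower bound needs only one uncoded helper, and does not assume linearity.

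\begin{thm}\label{Thm_Access}
Every $(n,k,D,\alpha)$ adaptive MSR code with an uncoded helper satisfies
\[
\alpha\ge e^{(k-1)c(D)}=\prod_{i=1}^{\delta}\rho_i^{(k-1)/s_i}.
\]
If the code is also helper independent, then $\alpha\ge\min\{e^{(n-1)c(D)},\,s_1^{k-1}\}$.
\end{thm}

Call $D$ a \emph{divisor chain} if $s_1\mid s_2\mid\cdots\mid s_\delta$.

\begin{thm}\label{Thm_Code}
Let $D$ be a divisor chain. For all $n$ and $k$ there is a linear, helper independent, optimal-access adaptive MSR code with
\[
\alpha=\Big(\prod_{i=1}^{\delta}\rho_i^{s_\delta/s_i}\Big)^{\lceil n/s_\delta\rceil}=e^{s_\delta\lceil n/s_\delta\rceil c(D)}
\]
over every field of size at least $Cn$, where $C$ depends only on the $s_i$.
\end{thm}

\begin{cor}\label{Cor_Exact}
Let $D$ be a divisor chain.
\begin{enumerate}
\item The least subpacketization level of optimal-access adaptive MSR codes is $\Theta(e^{nc(D)})$.
\item Suppose that $s_\delta\mid n$ and $s_1^{k-1}\ge e^{nc(D)}$. (The inequality holds for all large $n$.) Among helper independent optimal-access codes, the least subpacketization level lies in $(\frac12e^{nc(D)},\,e^{nc(D)}]$. It is exactly $e^{nc(D)}$ if all $s_i$ are powers of one integer.
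\end{enumerate}
\end{cor}

For instance, for $(n,k)=(20,16)$ and $D=\{17,19\}$ the minimum in the second part is $2^{15}$. Either value of $d$ alone can be supported with $\alpha=2^{10}$ \cite{LWHY}, and the adaptive code of \cite{LLT} has $\alpha=2^{20}$.

The third theorem places no restriction on access.

\begin{thm}\label{Thm_Linear}
Every linear, helper independent $(n,k,D,\alpha)$ adaptive MSR code satisfies $\alpha\ge e^{(k-1)c(D)/2}$.
\end{thm}

For a single $d$ and $s=d-k+1$, Li, Wang, Hu and Ye \cite{LWHY} construct linear, helper independent MSR codes with $\alpha=s^{\lceil n/(s+1)\rceil}$. Since $s^{1/(s+1)}\le4^{1/5}<1.32$ for all integers $s\ge2$, evaluating (\ref{eq_c}) gives the following separation.

\begin{cor}\label{Cor_Sep}
A linear, helper independent adaptive MSR code with $D\supseteq\{k+1,\ldots,k+4\}$ has $\alpha\ge1.348^{k-1}$. For every single $d$ there is such a code with $\alpha\le r\cdot1.32^n$.
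\end{cor}

\section{Related Works}\label{Sec_Related}

Cadambe \emph{et al.} \cite{Cadambe} used interference alignment to approach the MSR point for several values of $d$ as $\alpha\to\infty$. Ye and Barg \cite{YB1} reached it with $\alpha=L^n$, where $L=\mathrm{lcm}(s_1,\ldots,s_\delta)$. The codes of \cite{MMK} extend the Product Matrix construction \cite{PM}, and have $d_i=(i+1)(k-1)$ and $\alpha=(k-1)\,\mathrm{lcm}(1,\ldots,\delta)$. At high rates, the closest construction to ours is that of Liu, Li and Tang \cite{LLT}. It has optimal access and $\alpha=L^{\lceil n/s_1\rceil}$ for $s_1\le4$. Zhang \cite{Zhang} treats several failures as well, with $\alpha$ of order $s_\delta^n$ in the case of one failure.

For a single $d$, optimal-access codes with $\alpha=s^{\lceil n/s\rceil}$ are given in \cite{Rawat,YB2,LWHY}, among other works. In our language they are tournaments with one round. We follow \cite{Rawat,LWHY} in coupling Vandermonde parity checks within groups of nodes. The reduction of global determinant conditions to conditions within each group, which keeps the field small, is due to \cite{LWHY}. Lemma \ref{Lem_Local} is the version of it that we need.

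For lower bounds with $d=n-1$, Tamo, Wang and Bruck \cite{TWB} proved $\alpha\ge r^{(k-1)/r}$ for linear optimal-access codes by bounding intersections of repair subspaces. Balaji, Vajha and Kumar \cite{BVK} sharpened the bound and treated other values of $d$. Theorem \ref{Thm_Access} builds on this method. It mixes different values of $d$ in one intersection, and it replaces subspaces by common parts in the sense of G\'acs and K\"orner \cite{GK}. Without the access restriction, Goparaju, Tamo and Calderbank \cite{GTC} obtained a bound from independent products of coding matrices, and Alrabiah and Guruswami \cite{AG} proved $\alpha\ge e^{\Omega(k/r)}$. Theorem \ref{Thm_Linear} starts from the reduction to invariant subspaces of \cite{TWB,GTC,AG}, and uses spans of products as in \cite{GTC}. No bound for a single $d$ can imply Corollary \ref{Cor_Sep}, since any such bound lies below the construction of \cite{LWHY}.

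\section{Coding Scheme}\label{Sec_Scheme}

We first isolate the combinatorial structure that decides which symbols are read. We then turn any such structure into a code.

\begin{defn}[Repair Design]\label{Def_Design}
A repair design for $D$ with $b$ \emph{players} consists of a finite nonempty set $\Omega$ of \emph{states} and, for each $t\in[b]$ and $i\in[\delta]$, a set $I_t^i\subseteq\Omega$ and a partition of $\Omega$ into \emph{cells} $G_t^i(v)$, $v\in I_t^i$. We require that $v\in G_t^i(v)$, that $|G_t^i(v)|=s_i$, and that
\begin{align}\label{eq_mono}
v\in I_t^i\cap I_u^j,\ \ u\ne t\quad\Longrightarrow\quad G_t^i(v)\subseteq I_u^j .
\end{align}
\end{defn}

In particular $|I_t^i|=|\Omega|/s_i$.

\begin{lem}\label{Lem_Tournament}
A divisor chain has a repair design with $s_\delta$ players and $\prod_i\rho_i^{s_\delta/s_i}$ states.
\end{lem}

\begin{proof}
Place the players at the leaves of a tree with $\delta$ rounds of matches. Round $i$ has $s_\delta/s_i$ matches, each with $\rho_i$ children. A state selects one child of every match, so the number of states is as claimed. The winner of a match is the leaf reached from it by following the selections.

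Let $I_t^i$ be the set of states in which $t$ wins the first $i$ matches on its path to the root. This condition fixes the selections at those $i$ matches and no others. Let $G_t^i(v)$ consist of all states that agree with $v$ outside those matches. These sets have size $\rho_1\cdots\rho_i=s_i$ and partition $\Omega$. If $v\in I_t^i\cap I_u^j$ with $u\ne t$, then the first $i$ matches of $t$ and the first $j$ matches of $u$ are disjoint, because a match has only one winner in $v$. Changing the former leaves the latter as they are, which gives (\ref{eq_mono}).
\end{proof}

\begin{example}\label{Ex_1}
Let $(s_1,s_2)=(2,4)$. There are four players and eight states $(v_1,v_2,v_3)\in\{0,1\}^3$. The bit $v_1$ decides between players $1$ and $2$, the bit $v_2$ between players $3$ and $4$, and $v_3$ decides the final. With $*$ denoting a free bit,
\[
\begin{array}{c|cccc}
t&1&2&3&4\\\hline
I_t^1&(0,*,*)&(1,*,*)&(*,0,*)&(*,1,*)\\
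I_t^2&(0,*,0)&(1,*,0)&(*,0,1)&(*,1,1)
\end{array}
\]
For example, $G_1^1(0,1,0)=(*,1,0)$ and $G_1^2(0,1,0)=(*,1,*)$.
\end{example}

Theorem \ref{Thm_Code} follows from Lemma \ref{Lem_Tournament} and the next theorem, whose proof occupies the rest of this section.

\begin{thm}\label{Thm_Design}
Suppose that $D$ has a repair design with $b$ players and $\omega$ states. If
\begin{align}\label{eq_field}
q\ge n\omega\qquad\text{and}\qquad q>(1+\delta b)\,2^b\,b\,\omega,
\end{align}
then there is a linear, helper independent, optimal-access $(n,k,D,\omega^{\lceil n/b\rceil})$ adaptive MSR code over $\Fq$.
\end{thm}

\subsection{Coding for Storage}

Divide the nodes into $m=\lceil n/b\rceil$ groups of at most $b$ nodes. Let $a(t)$ be the group of node $t$. Identify the nodes of each group with distinct players, and write $I_t^i$ and $G_t^i$ for the sets of the corresponding player. The $\alpha=\omega^m$ symbols of each node are indexed by $\Omega^m$. For a matrix $M$, let $[M]_a=I\otimes\cdots\otimes M\otimes\cdots\otimes I$, with $M$ in position $a$.

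Each node $t$ is assigned two matrices with rows and columns indexed by $\Omega$. The matrix $\Lambda_t$ is diagonal, and the $n\omega$ diagonal entries of $\Lambda_1,\ldots,\Lambda_n$ are distinct. The matrix $K_t$ has ones on the diagonal. Its entry in position $(v,v')$, $v'\ne v$, is a free coefficient if $v\in I_t^i$ and $v'\in G_t^i(v)$ for some $i$, and is zero otherwise. The code is the solution space of
\begin{align}\label{eq_pc}
\sum_{t=1}^{n}\big[K_t\Lambda_t^{j}\big]_{a(t)}\,x_t=0,\qquad j=0,\ldots,r-1 .
\end{align}
Write $M[I,J]$ for the submatrix with rows $I$ and columns $J$. Condition (\ref{eq_mono}) gives
\begin{align}\label{eq_zero}
K_t\big[I_f^i,\ \Omega\setminus I_f^i\big]=0\qquad\text{for distinct nodes $t,f$ of one group.}
\end{align}

\begin{example}
Take $n=8$, $k=4$ and $D=\{5,7\}$, with the design of Example \ref{Ex_1}. There are two groups, and $\alpha=64$. Row $(0,v_2,0)$ of $K_1$ is supported on the four columns $(*,v_2,*)$. Row $(0,v_2,1)$ is supported on the two columns $(*,v_2,1)$. The other rows are rows of the identity matrix.
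\end{example}

It remains to choose the free coefficients. Let $K$ be a $u\times eu$ matrix and $\Lambda$ a diagonal matrix of order $eu$. Call $(K,\Lambda)$ \emph{regular of order $e$} if the square matrix obtained by stacking $K,K\Lambda,\ldots,K\Lambda^{e-1}$ is invertible. The empty pair is regular of order $0$. To \emph{join} several pairs means to place their first matrices side by side and their second matrices along a diagonal. We impose two kinds of conditions on each group.
\begin{itemize}
\item[(L1)] For each subset $E$ of the group, the join of $(K_t,\Lambda_t)$, $t\in E$, is regular of order $|E|$.
\item[(L2)] For each node $f$ of the group, each $i$, and each subset $E\not\ni f$ of the group, the following holds with $I=I_f^i$. The join of $(K_f[I,\Omega],\Lambda_f)$ and the pairs $(K_t[I,I],\Lambda_t[I,I])$, $t\in E$, is regular of order $s_i+|E|$.
\end{itemize}

\begin{lem}\label{Lem_Coeff}
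Under (\ref{eq_field}), the free coefficients can be chosen so that (L1) and (L2) hold in every group.
\end{lem}

\begin{proof}
Each condition asks that a determinant be nonzero. We first check that this determinant is a nonzero polynomial in the free coefficients.

For (L1), set all coefficients to zero. After permuting rows and columns, the stacked matrix is block diagonal, with one Vandermonde block of order $|E|$ for each $v\in\Omega$. For (L2), set $K_f[v,v']=1$ for $v\in I$ and $v'\in G_f^i(v)$, and set all other free coefficients to zero. Since the cells partition $\Omega$, the stacked matrix is again block diagonal. The block of $v\in I$ is a Vandermonde matrix with $s_i$ columns from node $f$ and one column from each node of $E$. In both cases the evaluation points are distinct, so the blocks are invertible.

A group has at most $(1+\delta b)2^b$ conditions. Each determinant has order at most $b\omega$ and entries of degree at most one. The product of the determinants is thus a nonzero polynomial of degree less than $q$, and it takes a nonzero value over $\Fq$. Different groups involve different coefficients.
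\end{proof}

\subsection{Data Reconstruction}

Reconstruction and repair both rest on the following lemma, which is proved in Appendix \ref{App}.

\begin{lem}\label{Lem_Local}
For $a\in[m]$, let $(\widehat K_a,\widehat\Lambda_a)$ be regular of order $e_a$, with $\sum_ae_a=r$. Suppose that no two of the $\widehat\Lambda_a$ have a diagonal entry in common. Then the system
\[
\sum_{a=1}^{m}\big[\widehat K_a\widehat\Lambda_a^{j}\big]_a\,y_a=0,\qquad j=0,\ldots,r-1,
\]
has only the zero solution. Here the identity matrix in position $a'$ has as many rows as $\widehat K_{a'}$.
\end{lem}

Suppose that $k$ nodes are known. Let $E_a$ be the set of unknown nodes in group $a$, and let $y_a$ collect their symbols. The coefficient matrix of the unknowns in (\ref{eq_pc}) is that of Lemma \ref{Lem_Local}, for the pairs given by (L1) with $E=E_a$. It is square, and therefore invertible. So every choice of the contents of $k$ nodes extends to exactly one codeword. This proves the data reconstruction property, and shows that the code has $q^{k\alpha}$ words and a systematic encoder.

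\subsection{Bandwidth Adaptive Exact Repair}

Let node $f$ fail, and let $\cH$ be any set of $d_i$ other nodes. We may assume that $f$ is in group $1$. Put $I=I_f^i$ and $J=I\times\Omega^{m-1}$. Each helper sends its $\alpha/s_i$ symbols at the positions in $J$. These positions do not depend on $\cH$.

The decoder keeps the equations of (\ref{eq_pc}) whose row index is in $J$. For $t\ne f$, these equations involve only symbols of $x_t$ at positions in $J$. For $t$ in group $1$ this is (\ref{eq_zero}), and for other $t$ the matrices act as the identity in position $1$. The terms of all helpers can therefore be subtracted.

There are $n-1-d_i=r-s_i$ surviving nodes that are not helpers. Let $E_a$ be the set of those in group $a$. The unknowns are $x_f$ and the symbols of these nodes at positions in $J$. For group $1$, their coefficients form the pair in (L2) with $E=E_1$, of order $s_i+|E_1|$. For $a>1$, they form the pair in (L1) with $E=E_a$. The orders add up to $r$, so Lemma \ref{Lem_Local} determines all the unknowns, and in particular $x_f$. This completes the proof of Theorem \ref{Thm_Design}.

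\begin{example}
In the $(8,4)$ code above, let node $1$ fail. With seven helpers, each sends the $16$ symbols indexed by $(0,*,0)\times\Omega$. With five helpers, each also sends the $16$ symbols indexed by $(0,*,1)\times\Omega$. In the second case the decoder has $4\cdot32$ equations. The unknowns are the $64$ lost symbols and $32$ symbols of each of the two absent nodes.
\end{example}

\begin{rmrk}
In a tournament, $I_f^\delta\subset\cdots\subset I_f^1$. A helper can thus send its symbols in one fixed order, without knowing $d$, until it is told to stop.
\end{rmrk}

\section{Lower Bounds}\label{Sec_Lower}

Let $(X_1,\ldots,X_n)$ be a uniformly random codeword, and write $X_A=(X_t)_{t\in A}$. Any $k$ of the $X_t$ are independent and uniform. Entropy is measured to base $q$. The following lemma is a form of the known necessity of interference alignment \cite{Shah}.

\begin{lem}\label{Lem_Align}
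Consider a repair of node $f$ from a set $\cH$ of $d_i$ helpers.
\begin{enumerate}
\item Let $B\subseteq\cH$ with $|B|=k-1$. The messages of $\cH\setminus B$ are functions of $X_f$ and the messages of $B$. Given $X_B$, they are independent and uniform.
\item Let $f\in A\subseteq\cH\cup\{f\}$ with $|A|=k-1$, and let $h,h'\in\cH\setminus A$. Given $X_A$, the messages of $h$ and $h'$ determine each other.
\end{enumerate}
\end{lem}

\begin{proof}
Fix the messages of $B$ at any values that occur. The decoder then maps the remaining $s_i$ messages, which contain $\alpha$ symbols in total, to $\Fq^\alpha$. This map is onto, because $X_f$ is uniform given $X_B$. It is therefore a bijection, and the first part follows. For the second part, apply the first with $B=(A\setminus\{f\})\cup\{h\}$, and then exchange $h$ and $h'$.
\end{proof}

\subsection{Codes with an Uncoded Helper}

Fix sets of nodes $N_1\subset\cdots\subset N_\delta$ with $|N_i|=d_i+1$. For $t\in N_1$, the \emph{level $i$ repair} of $t$ is its repair from $N_i\setminus\{t\}$.

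\begin{lem}\label{Lem_Product}
Let $T\subset N_1$ with $|T|\le k-1$, let $g\in N_1\setminus T$, and choose a level $i(t)$ for each $t\in T$. Suppose that one stored symbol of node $g$ is sent in the level $i(t)$ repair of $t$ for every $t\in T$. Then
\[
\alpha\ge\prod_{t\in T}s_{i(t)} .
\]
\end{lem}

\begin{proof}
List $T$ as $t_1,\ldots,t_p$ in order of nonincreasing level. Put $T_a=\{t_1,\ldots,t_a\}$, $M_0=[n]$ and $M_a=N_{i(t_a)}$, so that $M_0\supseteq M_1\supseteq\cdots\supseteq M_p$.

For $h\in M_a\setminus T_a$, link two possible contents of node $h$ if they give the same message in the chosen repair of some $t\in T_a$. Let $Y_h^a$ be the connected component containing $X_h$. Then $Y_h^0$ determines $X_h$. For $a\ge1$, the variable $Y_h^a$ is a function of $Y_h^{a-1}$, and it is also a function of the message of $h$ for $t_a$.

Let $T_a\subseteq A\subseteq M_a$ with $|A|=k-1$, and let $h,h'\in M_a\setminus A$. Fixing $X_A$ puts the contents of $h$ and $h'$ in bijection. By the second part of Lemma \ref{Lem_Align}, this bijection preserves links in both directions. Hence
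\begin{align}\label{eq_transport}
\text{given $X_A$, the variables $Y_h^a$ and $Y_{h'}^a$ determine each other.}
\end{align}
Each of the two is independent of $X_A$, so they have the same entropy. Since $|M_a|\ge k+2$, a suitable $A$ exists for any $h,h'\in M_a\setminus T_a$. Call the common entropy $\eta_a$. Note that $\eta_0=\alpha$.

Now let $a\ge1$, and choose $B$ of size $k-1$ with $T_{a-1}\subseteq B\subseteq M_a\setminus\{t_a\}$. Condition on $X_B$, and consider the $s_{i(t_a)}$ nodes $h\in M_a\setminus(B\cup\{t_a\})$. By the first part of Lemma \ref{Lem_Align}, their variables $Y_h^a$ are independent, and each has entropy $\eta_a$. By (\ref{eq_transport}) with $a-1$ in place of $a$ and $A=B$, they are all functions of $Y_{t_a}^{a-1}$. Therefore
\[
s_{i(t_a)}\,\eta_a\le\eta_{a-1}.
\]
Finally, linked contents of node $g$ agree in the symbol that is always sent. That symbol is a function of $Y_g^p$, so $\eta_p\ge1$. Multiplying the inequalities proves the lemma.
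\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Access}]
Let $g$ be an uncoded helper, and choose the $N_i$ with $g\in N_1$. Let $U$ be a set of $k-1$ other nodes of $N_1$. For $t\in U$ and a position $v\in[\alpha]$, let $\sigma_t(v)$ be the largest $s_i$ such that $g$ sends position $v$ in the level $i$ repair of $t$. Put $\sigma_t(v)=1$ if there is none. A message is uniform by Lemma \ref{Lem_Align}, so at level $i$ it contains $\alpha/s_i$ distinct positions. For uniformly random $v$ we get
\begin{align}\label{eq_avg}
\mathbb{E}\ln\sigma_t(v)=\sum_{i=1}^{\delta}\Pr[\sigma_t(v)\ge s_i]\,\ln\rho_i\ \ge\ c(D).
\end{align}
Some $v$ therefore has $\prod_{t\in U}\sigma_t(v)\ge e^{|U|c(D)}$. Lemma \ref{Lem_Product} with $T=\{t\in U:\sigma_t(v)>1\}$ gives the first bound.

If the code is helper independent, then $\sigma_t(v)$ does not depend on the $N_i$, and we may take $U=[n]\setminus\{g\}$. Choose $v$ and $T$ as before. If $|T|\le k-1$, choose $N_1\supseteq T\cup\{g\}$ to obtain
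\begin{align}\label{eq_int}
\alpha\ge\prod_{t\ne g}\sigma_t(v)\ge e^{(n-1)c(D)} .
\end{align}
Otherwise, apply the lemma to $k-1$ elements of $T$ to obtain $\alpha\ge s_1^{k-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_Exact}]
The first part follows from Theorems \ref{Thm_Access} and \ref{Thm_Code}. For a divisor chain the $\rho_i$ are integers, so $\ln\rho_i\le(\rho_i-1)\ln2$, and
\[
c(D)\le\ln2\,\sum_i\Big(\frac1{s_{i-1}}-\frac1{s_i}\Big)<\ln2\le\ln s_1 .
\]
Hence the inequality in the second part holds for large $n$, and $e^{(n-1)c(D)}>\frac12e^{nc(D)}$. This gives the stated interval. If all $s_i$ are powers of one integer, then so are $e^{nc(D)}$ and the product in (\ref{eq_int}). That product exceeds $\frac12e^{nc(D)}$, so it is at least $e^{nc(D)}$. In the remaining case $\alpha\ge s_1^{k-1}\ge e^{nc(D)}$.
\end{proof}

\subsection{General Linear Codes}

\begin{lem}\label{Lem_Family}
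A linear, helper independent code gives a space $V$ of dimension $\alpha$, subspaces $H_t^i$ of dimension $\alpha/s_i$, and invertible maps $\Phi_{t,j}$ on $V$, for $t\in[k-1]$, $i\in[\delta]$ and $j\in[s_\delta]$, such that $\Phi_{t,1}$ is the identity and
\begin{align}
\Phi_{u,j}H_t^i&=H_t^i\qquad(u\ne t),\label{eq_inv}\\
\Phi_{t,1}H_t^i\oplus\cdots\oplus\Phi_{t,s_i}H_t^i&=V.\label{eq_sum}
\end{align}
If node $k$ is an uncoded helper, then all $H_t^i$ are spanned by subsets of one basis of $V$.
\end{lem}

\begin{proof}
Let $E_h$ be the space of linear functionals on the code that depend only on $x_h$. The space of all functionals is $E_1\oplus\cdots\oplus E_k$, with projections $\pi_1,\ldots,\pi_k$. By the data reconstruction property, each $\pi_u$ maps each $E_{k+j}$ isomorphically onto $E_u$. Let $R_{h,t}^i\subseteq E_h$ be spanned by the symbols that $h$ sends for $t$ when there are $d_i$ helpers. It has dimension $\alpha/s_i$ by Lemma \ref{Lem_Align}.

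Repair $t$ from $[k]\setminus\{t\}$ and any $s_i$ parity nodes that include $k+j$. A linear functional determined by other linear functionals lies in their span. So the first part of Lemma \ref{Lem_Align} gives $R_{k+j,t}^i\subseteq E_t+\sum_{u\in[k]\setminus\{t\}}R_{u,t}^i$. Comparing dimensions, we obtain $\pi_uR_{k+j,t}^i=R_{u,t}^i$ for $u\in[k]\setminus\{t\}$. Next, use the parity nodes $k+1,\ldots,k+s_i$. The messages span a space containing $E_t$, and applying $\pi_t$ gives $E_t=\bigoplus_{j\le s_i}\pi_tR_{k+j,t}^i$.

Set $V=E_k$ and $H_t^i=R_{k,t}^i$. Let $\Psi_{u,j}=\pi_u\circ(\pi_k|_{E_{k+j}})^{-1}$, so that $\Psi_{u,j}H_t^i=\pi_uR_{k+j,t}^i$. The maps $\Phi_{u,j}=\Psi_{u,1}^{-1}\Psi_{u,j}$ satisfy (\ref{eq_inv}) and (\ref{eq_sum}). For the last statement, take the stored symbols of node $k$ as the basis.
\end{proof}

Let $\cA_0$ be the space of scalar maps on $V$, and let $\cA_t=\sum_{j\le s_\delta}\Phi_{t,j}\cA_{t-1}$. For a subspace $W\subseteq V$, let $\varphi_t(W)$ be the dimension of the space of restrictions to $W$ of the maps in $\cA_t$. Equivalently, $\varphi_t(W)$ is the codimension in $\cA_t$ of the maps that vanish on $W$. A map vanishes on $W+W'$ exactly when it vanishes on both, and the sum of a map vanishing on $W$ and a map vanishing on $W'$ vanishes on $W\cap W'$. Hence $\varphi_t$ is nondecreasing and submodular:
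\begin{align}\label{eq_submod}
\varphi_t(W+W')+\varphi_t(W\cap W')\le\varphi_t(W)+\varphi_t(W').
\end{align}
The next lemma shows that the contributions of the different $d_i$ add up. It does not require the $H_t^i$ to be nested.

\begin{lem}\label{Lem_Growth}
For every $t\in[k-1]$ and every subspace $W$,
\[
\varphi_t(W)\ge\varphi_{t-1}(W)+\sum_{i=1}^{\delta}(s_i-s_{i-1})\,\varphi_{t-1}(W\cap H_t^i).
\]
\end{lem}

\begin{proof}
Let $\mathcal{B}_j$ be the space of restrictions to $W$ of the maps in $\sum_{j'\le j}\Phi_{t,j'}\cA_{t-1}$. Then $\dim\mathcal{B}_1=\varphi_{t-1}(W)$ and $\dim\mathcal{B}_{s_\delta}=\varphi_t(W)$. Let $s_{i-1}<j\le s_i$. Restrict a map in $\mathcal{B}_j$ to $W\cap H_t^i$, and project its values onto the $j$th summand of (\ref{eq_sum}). By (\ref{eq_inv}), all maps in $\cA_{t-1}$ preserve $H_t^i$. This operation therefore annihilates $\mathcal{B}_{j-1}$, and its image has dimension $\varphi_{t-1}(W\cap H_t^i)$. Thus $\dim\mathcal{B}_j-\dim\mathcal{B}_{j-1}\ge\varphi_{t-1}(W\cap H_t^i)$. Sum over $j$.
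\end{proof}

We now need a substitute for the averaging in (\ref{eq_avg}). A \emph{flag} is a nonincreasing family of subspaces $W(\tau)$, $\tau>0$, equal to $V$ for small $\tau$ and to $0$ for large $\tau$. Its \emph{weights} are $\tau_a=\sup\{\tau:\dim W(\tau)\ge a\}$ for $a\in[\alpha]$. Define
\[
\mu(W)=\frac1\alpha\sum_{a=1}^{\alpha}\ln\tau_a,\qquad C_t(W)=\int_0^\infty\varphi_t(W(\tau))\,d\tau .
\]
For any two flags,
\begin{align}\label{eq_mu}
\mu(W')-\mu(W)=\frac1\alpha\int_0^\infty\big(\dim W'(\tau)-\dim W(\tau)\big)\frac{d\tau}{\tau}.
\end{align}
The following step uses uncrossing, a standard device for submodular functions.

\begin{lem}\label{Lem_Flag}
For every $t\in[k-1]$ and every flag $W$, there is a flag $W'$ with $C_{t-1}(W')\le C_t(W)$ and $\mu(W')=\mu(W)+c(D)$.
\end{lem}

\begin{proof}
Define flags $W_0=W$ and
\[
W_i(\tau)=W_{i-1}(\tau)+Z_i(\tau/\rho_i),\qquad\text{where }Z_i(\tau)=H_t^i\cap W_{i-1}(\tau).
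\]
The two summands intersect in $Z_i(\tau)$, so
\[
\dim W_i(\tau)-\dim W_{i-1}(\tau)=\dim Z_i(\tau/\rho_i)-\dim Z_i(\tau).
\]
The step function $\dim Z_i$ decreases from $\alpha/s_i$ to $0$. Each unit step contributes $\ln\rho_i$ to the integral in (\ref{eq_mu}), and therefore $\mu(W_i)=\mu(W_{i-1})+(\ln\rho_i)/s_i$.

By induction on $i$, we have $W_i(\tau)\subseteq W(\tau/s_i)$. Using (\ref{eq_submod}) and then this inclusion for $i-1$,
\begin{align*}
C_{t-1}(W_i)-C_{t-1}(W_{i-1})
&\le\int_0^\infty\big(\varphi_{t-1}(Z_i(\tau/\rho_i))-\varphi_{t-1}(Z_i(\tau))\big)\,d\tau\\
&=(\rho_i-1)\int_0^\infty\varphi_{t-1}(Z_i(\tau))\,d\tau\\
&\le(\rho_i-1)s_{i-1}\int_0^\infty\varphi_{t-1}\big(H_t^i\cap W(\tau)\big)\,d\tau .
\end{align*}
Since $(\rho_i-1)s_{i-1}=s_i-s_{i-1}$, summing over $i$ and applying Lemma \ref{Lem_Growth} gives $C_{t-1}(W_\delta)\le C_t(W)$. Take $W'=W_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Linear}]
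Start from the flag that equals $V$ for $\tau\le1$ and $0$ for $\tau>1$. It has $\mu=0$ and $C_{k-1}=\dim\cA_{k-1}\le\alpha^2$. Apply Lemma \ref{Lem_Flag} for $t=k-1,\ldots,1$. The resulting flag $W$ has $\mu(W)=(k-1)c(D)$ and $C_0(W)\le\alpha^2$. The function $\varphi_0$ equals $1$ on every nonzero subspace, so $C_0(W)$ is the largest weight of $W$. This is at least $e^{\mu(W)}$, and hence $\alpha^2\ge e^{(k-1)c(D)}$.
\end{proof}

\section{Discussion and Properties}\label{Sec_Disc}

\subsection{Field Size Requirement}

For a fixed design, the second condition in (\ref{eq_field}) does not involve $n$. For large $n$ it thus suffices that $q\ge n\omega$, which is $q\ge8n$ in Example \ref{Ex_1}. The coefficients are not given in closed form. They can be found one group at a time, by a search whose size does not depend on $n$: each coefficient may be restricted to any fixed set of more than $(1+\delta b)2^bb\omega$ field elements. The lower bounds hold for every $q$.

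\subsection{Subpacketization Level}

Let $\sigma(x)$ be the largest of $s_0,\ldots,s_\delta$ that is at most $1/x$. Then $c(D)=\int_0^1\ln\sigma(x)\,dx$. In particular, every element added to $D$ strictly increases $c(D)$. When $D=\{k+1,\ldots,n-1\}$,
\[
c(D)=\sum_{s=2}^{r}\frac1s\ln\frac{s}{s-1}\longrightarrow0.7885\ldots\qquad(r\to\infty).
\]
The growth factors per node in Theorems \ref{Thm_Access} and \ref{Thm_Linear} then tend to $2.200\ldots$ and $1.483\ldots$, respectively.

Repair designs exist for every $D$. Indeed, the product of two state sets, with each cell varying only one factor, combines designs on disjoint sets of players. It also combines designs for different $d_i$ on the same players. Let $e(D)$ be the infimum of $(\ln|\Omega|)/b$ over all repair designs for $D$. The next theorem shows that designs describe the optimal exponent for every $D$.

\begin{thm}\label{Thm_Limit}
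Let $\alpha^*(n)$ be the least subpacketization level of a linear, helper independent, optimal-access adaptive MSR code of length $n$, over any finite field. Then $\lim_{n\to\infty}\frac1n\ln\alpha^*(n)=e(D)$. Moreover $e(D)\ge c(D)$, with equality for divisor chains.
\end{thm}

\begin{proof}
Theorem \ref{Thm_Design} shows that the upper limit is at most $e(D)$. Conversely, apply Lemma \ref{Lem_Family} to a code. Let $\Omega$ be the basis given there, and let $I_t^i\subseteq\Omega$ span $H_t^i$. By (\ref{eq_sum}), the vectors $\Phi_{t,j}v$ with $v\in I_t^i$ and $2\le j\le s_i$ form a basis of $V/H_t^i$. A nonzero term of their determinant matches the pairs $(v,j)$ with the elements $v'\in\Omega\setminus I_t^i$, in such a way that $v'$ has a nonzero coefficient in $\Phi_{t,j}v$. Let $G_t^i(v)$ consist of $v$ and the $s_i-1$ elements matched to its pairs. If $v\in I_u^{i'}$ with $u\ne t$, then $\Phi_{t,j}v\in H_u^{i'}$ by (\ref{eq_inv}), so $v'\in I_u^{i'}$. We have obtained a design with $k-1$ players and $\alpha$ states, and hence $\ln\alpha\ge(k-1)e(D)$. The last statement follows from Theorems \ref{Thm_Access} and \ref{Thm_Code}.
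\end{proof}

\begin{example}\label{Ex_23}
The smallest case that is not a divisor chain is $(s_1,s_2)=(2,3)$. Take six players in three pairs. A state $(w_1,w_2,w_3,z)$ selects a player $w_p$ from each pair $p$, and one pair $z\in[3]$, so there are $24$ states. For $t$ in pair $p$, let $I_t^1=\{w_p=t\}$ and $I_t^2=\{w_p=t,\ z\ne p\}$. The cell $G_t^1(v)$ varies $w_p$. The cell $G_t^2(v)$ adds to $G_t^1(v)$ one state with $z=p$ and the same selections in the other pairs. In that state $w_p=t$ for one of the two possible values of $z$ in $v$, and $w_p\ne t$ for the other. These cells partition the states. Condition (\ref{eq_mono}) holds because neither changing $w_p$ nor setting $z=p$ removes a state from the sets of a player in another pair. Thus $18^{1/6}=e^{c(D)}\le e^{e(D)}\le24^{1/6}$.
\end{example}

Table \ref{Tab} compares the growth factors of optimal-access codes.

\begin{table}[ht]
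\centering
\caption{Limit of $\alpha^{1/n}$ for optimal-access adaptive MSR codes, rounded to three decimals}\label{Tab}
\begin{tabular}{l|ccc|cc}
&\multicolumn{3}{c|}{Constructions}&\multicolumn{2}{c}{Lower bounds}\\
$(s_1,\ldots,s_\delta)$&\cite{YB1}&\cite{LLT}&This paper&Theorem \ref{Thm_Access}&Best single $d$ \cite{TWB,BVK}\\\hline
$(2,4)$&4&2&1.682&1.682&1.414\\
$(2,6)$&6&2.449&1.698&1.698&1.414\\
$(3,6)$&6&1.817&1.619&1.619&1.442\\
$(2,4,8)$&8&2.828&1.834&1.834&1.414\\
$(2,3)$&6&2.449&1.698&1.619&1.442
\end{tabular}
\end{table}

\section{Conclusion}

With a fixed number of parity nodes, bandwidth adaptivity can force an exponential increase in subpacketization, both for optimal-access codes and for general linear codes with helper independent repair. For optimal access and divisor chains, the optimal exponent is $c(D)$, and tournament codes attain it.

Two gaps remain. For other sets $D$ we have not evaluated $e(D)$, and we do not know whether it exceeds $c(D)$. For linear codes without the access restriction, our upper and lower exponents for divisor chains differ by a factor of two. Closing that gap would in particular decide whether the exponent $(\ln s)/(s+1)$ of \cite{WTB,LWHY} is optimal for a single $d$, which we do not settle.

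\appendices
\section{Proof of Lemma \ref{Lem_Local}}\label{App}

Let $T_a$ be the invertible matrix obtained by stacking $\widehat K_a\widehat\Lambda_a^{l}$ for $0\le l<e_a$. The rows of $\widehat K_a\widehat\Lambda_a^{e_a}$ are combinations of the rows of $T_a$. Hence there is a square matrix polynomial $P_a(x)=\sum_{l=0}^{e_a}P_{a,l}x^l$, with $P_{a,e_a}=I$, such that
\begin{align}\label{eq_kill}
\sum_{l=0}^{e_a}P_{a,l}\,\widehat K_a\widehat\Lambda_a^{l}=0 .
\end{align}
If $e_a=0$, take $P_a=I$. The block companion matrix $\Gamma_a$ of $P_a$ satisfies $\Gamma_aT_a=T_a\widehat\Lambda_a$. Therefore
\[
\det P_a(x)=\det(xI-\Gamma_a)=\det(xI-\widehat\Lambda_a),
\]
and $P_a(\lambda)$ is invertible unless $\lambda$ is a diagonal entry of $\widehat\Lambda_a$.

Fix $a$ with $e_a>0$. Let $P(x)=\sum_lP^{(l)}x^l$ be the Kronecker product of the $P_{a'}(x)$, $a'\ne a$, acting on the positions other than $a$. It has degree $r-e_a$. For $0\le j<e_a$, multiply equation $j+l$ of the system by $P^{(l)}$, and sum over $l$. All of these equations are available, since $j+l\le r-1$.

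For $a'\ne a$, write $P(x)=Q(x)[P_{a'}(x)]_{a'}$ with $Q(x)=\sum_pQ^{(p)}x^p$. The contribution of $y_{a'}$ is
\[
\sum_pQ^{(p)}\Big[\Big(\sum_lP_{a',l}\widehat K_{a'}\widehat\Lambda_{a'}^{l}\Big)\widehat\Lambda_{a'}^{j+p}\Big]_{a'}\,y_{a'},
\]
which is zero by (\ref{eq_kill}). Split $y_a$ into slices $y_{a,z}$ according to its index $z$ in position $a$, and let $\lambda_z$ be the corresponding diagonal entry of $\widehat\Lambda_a$. Let $y'$ have the slices $P(\lambda_z)y_{a,z}$. The equations that remain are
\[
\big[\widehat K_a\widehat\Lambda_a^{j}\big]_a\,y'=0,\qquad0\le j<e_a .
\]
Since $T_a$ is invertible, $y'=0$. No $\lambda_z$ is a diagonal entry of another $\widehat\Lambda_{a'}$, so each $P(\lambda_z)$ is invertible. Hence $y_a=0$.

\end{document}
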